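# The exact price of universality in lossy compression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider variable-length coding of a memoryless source on $J$ letters, with $K$ reproduction letters and a hard distortion constraint. We determine how much longer the best universal code must be than the best informed code. If the source is unknown and the distortion constraint is revealed only to the encoder, the minimax excess is $\frac12\min(J+2,K+1)\ln n+O(\ln\ln n)$. If only the source is unknown, it is $\frac12\min(J-1,K)\ln n+O(\ln\ln n)$ for the worst distortion constraint. Neither result needs a regularity assumption. We also prove a lossy form of Rissanen's theorem, which closes the gap left by Yang and Zhang and shows that the coefficient $K/2+1$ of Mahmood and Wagner is optimal. Finally, for any source class and any fixed fidelity criterion, lossy universality costs no more than lossless universality to first order.

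## 1. Problem and results

### The model

Fix $J,K\ge2$. An *instance* $\theta=(p,\rho,d)$ consists of a distribution $p$ on $[J]$, a nonnegative $J\times K$ matrix $\rho$ with a zero in every row, and a level $d>0$. A word $y\in[K]^n$ is *admissible* for $x\in[J]^n$ if $\sum_i\rho_{x_iy_i}\le nd$.

A *code* is a function $\ell:[K]^n\to[0,\infty]$ with $\sum_y e^{-\ell(y)}\le1$. Given $(x,\rho,d)$, the encoder sends a shortest admissible word, whose length we call $\ell_{\rho,d}(x)$. The decoder does not need to know $\theta$. Up to an additive $\ln 2$, these are the prefix $d$-semifaithful codes of Mahmood and Wagner [1]. Lengths are in nats and are not divided by $n$.

For $X\sim p^n$ put
$$L_n(\ell,\theta)=\mathbb E\,\ell_{\rho,d}(X),\qquad L_n^*(\theta)=\min_\ell L_n(\ell,\theta).$$
Thus $L_n^*$ is the least entropy of an admissible quantizer. For a random code, $L_n$ includes the average over the code. The two minimax *prices of universality* are
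$$\Pi_n=\inf_\ell\sup_{p,\rho,d}\,[L_n(\ell,\theta)-L_n^*(\theta)],\qquad 
\Pi_n(\rho,d)=\inf_\ell\sup_{p}\,[L_n(\ell,\theta)-L_n^*(\theta)].$$

Let $R=R(\theta)$ be the rate-distortion function. Following [1], call $\theta$ *regular* if $p>0$, $R>0$, and the optimal output distribution $Q$ is unique and positive. A regular instance has *positive dispersion* if its $d$-tilted information $\jmath$, defined in (10) below, is not constant.

### Previous results

**Known instance.** Zhang, Yang and Wei [3] placed the coefficient of $\ln n$ in $L_n^*-nR$ between $1/2$ and $1$. Sriramu and Wagner [4] settled symmetric instances. Fan [5] recently proved that the coefficient is $1$ for positive dispersion and $1/2$ otherwise.

**Unknown regular instance.** For the coefficient of $\ln n$ in $L_n-nR$, Yu and Speed [6] achieved $JK+J+4$, and Ishii and Yamamoto [7] achieved $J-1/2$. Yang and Zhang [8], as reported in [1, 2], proved the upper bound $(K+2)/2$ and, for most sources, the lower bound $K/2$. Mahmood and Wagner [1] achieved $(K+2)/2$ with a random code when $\rho$ is also unknown to the decoder. Merhav [9] gave related bounds for individual sequences.

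**Minimax.** Here the excess over $nR$ can be of order $\sqrt n$ even for informed codes [2], so $L_n^*$ is the appropriate benchmark. The known upper coefficients are $J-1$ for $\Pi_n(\rho,d)$ [10] and $J^2K^2+J-2$ for $\Pi_n$ [1]. The latter improves to $JK+J$ for fixed $d$ and bounded $\rho$ [1]. I know of no matching lower bounds.

### New results

**Theorem 1.** With implied constants depending only on $J$ and $K$,
$$\text{(a)}\quad \Pi_n=\frac{\min(J+2,\,K+1)}2\,\ln n+O(\ln\ln n),$$
$$\text{(b)}\quad \sup_{\rho,d}\Pi_n(\rho,d)=\frac{\min(J-1,\,K)}2\,\ln n+O(\ln\ln n).$$
Part (a) still holds if $d$ is fixed and $\rho\le\rho_{\max}$, provided $\rho_{\max}/d$ exceeds a constant depending on $J,K$. Part (b) is attained by one pair $(\rho,d)$ independent of $n$.

For binary alphabets, (a) replaces the coefficients $16$ and $6$ of [1] by the exact value $3/2$.

**Theorem 2.** Let an open set $\Theta\subset\mathbb R^q$ parametrize a $C^1$ family of regular instances. Suppose the map $\Psi:\theta\mapsto(Q,R)$ has constant rank $r$. Let $\Theta_0\subset\Theta$ be compact.

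(a) There are codes with $L_n(\ell_n,\theta)\le nR+(1+r/2)\ln n+O(\ln\ln n)$ uniformly on $\Theta_0$.

(b) Every code, deterministic or random, has $L_n(\ell,\theta)\ge L_n^*(\theta)+(r/2)\ln n-O(\ln\ln n)$ for all $\theta\in\Theta_0$ outside a set of Lebesgue measure at most $1/\ln n$.

By Fan's theorem, these bounds match at positive dispersion. Define the *redundancy coefficient* of a sequence of codes at $\theta$ as $\limsup_n (L_n-nR)/\ln n$.

**Corollary 3.**

(a) Fix $(\rho,d)$ and let $r(p)$ be the rank of $p\mapsto(Q,R)$. One sequence of codes has coefficient at most $1+r(p)/2$ at almost every regular $p$. Every sequence has coefficient at least $1+r(p)/2$ at almost every regular $p$ of positive dispersion. This value is always $K/2$, $(K+1)/2$ or $(K+2)/2$, and all three cases occur. For Hamming distortion it is $(K+1)/2$.

(b) Fix only $d$. One sequence of deterministic codes has coefficient at most $K/2+1$ at every regular $(p,\rho)$. Every sequence of codes, even random, has coefficient at least $K/2+1$ at almost every regular $(p,\rho)$. The measure is Lebesgue measure on each set of pairs in which $\rho$ has exactly one zero, at a prescribed position, in each row.

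**Theorem 4.** Let $\mathcal X,\mathcal Y$ be finite, and give each $x\in\mathcal X$ an arbitrary nonempty set of admissible $y\in\mathcal Y$. For every positive distribution $\bar P$ on $\mathcal X$ there is a code $\ell$ such that, for every source $P$, with $D=D(P\|\bar P)$,
$$L(\ell,P)-L^*(P)\le\min\Big\{1+\ln\max_x\frac{P(x)}{\bar P(x)},\ \ D+\ln(D+3)+4\Big\}.$$

Thus a class with lossless redundancy $\frac k2\ln n+O(1)$, such as the Markov chains of a given order, has lossy price at most $\frac k2\ln n+O(\ln\ln n)$. Its rate-distortion function need not be known.

The constants have a simple explanation. An efficient codeword reveals $Q$ through its composition and $R$ through its length, normally to precision $n^{-1/2}$. Each dimension of $(Q,R)$ therefore costs $\frac12\ln n$. At zero dispersion the length reveals $R$ to precision about $1/n$, which costs a further $\frac12\ln n$. The main work in Theorem 1 is to show that no degenerate instance costs more.

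**Conventions.** Throughout, $n$ is large, $\Lambda=\ln n$ and $\kappa=\min(K,J+1)$. In Sections 3–5, constants $c,C>0$ depend only on $J,K$. We write $f\asymp g$ for equality up to constant factors, and $f\lesssim g$ for $f\le\Lambda^Cg$. For nonnegative arrays of equal total, $D(u\|v)=\sum u\ln(u/v)$. Products of counts omit zero factors.

## 2. Proof of Theorem 4

We use the greedy algorithm for minimum entropy set cover [13, 14]. The case $P=\bar P$ is the approximation bound of [14].

Repeatedly choose a word $y$ that is admissible for the largest $\bar P$-mass of uncovered points, and give it length $-\ln$ of that mass. Let $\gamma(x)$ be the mass covered at the step that covers $x$. Then $L(\ell,P)\le-\mathbb E\ln\gamma(X)$. For every $y$ and $\delta>0$,
$$\bar P\{x: y\text{ is admissible for }x,\ \gamma(x)\le\delta\}\le\delta.$$
Indeed, all these points are still uncovered at the first step of mass at most $\delta$, and $y$ is a candidate at that step.

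Let $\phi$ be an optimal quantizer for $P$, with output law $\nu$. Put $\xi=\ln[\nu(\phi(X))/\gamma(X)]$ and $\iota=\ln[P(X)/\bar P(X)]$. Then $L-L^*\le\mathbb E\xi$. Apply the last display with $\delta=\nu(y)e^{-m-u}$ and sum over $y$. This gives, for all real $m,u$,
$$P\{\iota\le m,\ \xi\ge m+u\}\le e^{-u}.$$
Taking $m=\max\iota$ and integrating over $u\ge0$ proves the first bound.

For the second, let $m(X)=\lceil\iota^+\rceil$ have law $\pi$. Summing over its values gives
$$P\{\xi\ge m(X)-\ln\pi(m(X))+u\}\le e^{-u}.$$
Hence $\mathbb E\xi\le\mathbb Em(X)+H(\pi)+1$. Since $\mathbb E\iota^-\le1$, we have $\mathbb Em(X)\le D+2$. Comparison with a geometric law gives $H(\pi)\le1+\ln(D+3)$. ∎

The normalized maximum likelihood distribution satisfies $p^n\le Cn^{(J-1)/2}\bar P$ for all $p$ [12]. Therefore
$$\Pi_n(\rho,d)\le\tfrac{J-1}2\Lambda+C\quad\text{for all }\rho,d.\tag{1}$$

## 3. Joint types

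A *table* is a nonnegative integer $J\times K$ matrix $N$ of total $n$. A pair $(x,y)$ has the table $N(x,y)$ of its joint letter counts. Write $a$ and $b$ for the row and column sums of $N$, and $E$ for its support. On $E$ put
$$g_{jk}=g^N_{jk}=\ln\frac{nN_{jk}}{a_jb_k},\qquad I(N)=\langle N,g^N\rangle .$$
For tables, $|g_{jk}|\le\Lambda$. The same formulas define $I$ for real matrices of total $n$.

Suppose $N'\ge0$ is supported in $E$ and has the same row sums or the same column sums as $N$. Then
$$0\le I(N')-I(N)-\langle N'-N,g^N\rangle\le\sum_E (N'_{jk}-N_{jk})^2/N_{jk}.\tag{2}$$
Indeed, the middle expression is $D(N'\|N)-D(a'\|a)-D(b'\|b)$, and one of the last two terms vanishes. Now use the log-sum inequality and the $\chi^2$ bound on divergence.

Define
$$h(N)=\frac{\prod\sqrt{a_j}\prod\sqrt{b_k}}{\sqrt n\prod\sqrt{N_{jk}}},\qquad 
\omega(N)=\frac{\prod\sqrt{b_k}}{\prod\sqrt{N_{jk}}}\le C.$$
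Stirling's formula gives two estimates. First, if $x$ has composition $a$, a fraction $\asymp h(N)e^{-I(N)}$ of the words of composition $b$ form the table $N$ with $x$. Second, if $y$ has composition $b$, then
$$\mathbb P\{N(X,y)=N\}\le C\,\omega(N)\,e^{-I(N)-D(a\|np)}.\tag{3}$$
There are at most $(n+1)^{JK-1}$ tables. So for any code, if $Y$ is the word sent and $N=N(X,Y)$, Kraft's inequality gives
$$\mathbb E\exp\{I(N)+D(a\|np)-\ell(Y)\}\le n^{JK}.\tag{4}$$

**Shapes and norms.** The *shape* $M$ of $N$ is obtained by rounding each positive entry down to a power of two. For matrices on $E$, use the dual norms
$$\|f\|^2=\sum_E M_{jk}f_{jk}^2,\qquad \|Z\|_*^2=\sum_E Z_{jk}^2/M_{jk}.$$
A *row function* depends only on $j$, and a *column function* only on $k$. Let $\|f\|_{\rm row}$, $\|f\|_{\rm col}$ and $\|f\|_0$ be the distances from $f$ to the row functions, the column functions and the constants. The first two are at most the third.

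**Frames.** Fix $(\rho,d)$. A table is *feasible* if its slack $\operatorname{sl}(N)=nd-\langle N,\rho\rangle$ is nonnegative. Let $G(a)$ be the least value of $I$ over feasible tables with row sums $a$. A feasible table is *near-optimal* if $I(N)\le G(a)+(JK+3)\Lambda$.

For feasible $N$ we define a rescaled distortion $w$ on $E$. Let $\rho_E=\max_E\rho$.

- If $\operatorname{sl}(N)>n\rho_E$, put $w=0$.
- Otherwise put $w=\rho/\delta$, where $\delta$ is the least of $\rho_E,2\rho_E,4\rho_E,\dots$ that is at least $\operatorname{sl}(N)$.

Call $(M,w)$ the *frame* of $N$. There are at most $\Lambda^C$ frames, and $0\le w\le1$. Two tables with the same frame satisfy
$$|\langle N'-N,w\rangle|\le1.\tag{5}$$

Finally, put
$$T(N)=1+\min_{\mu\in\mathbb R}\big(\|g-\mu w\|_{\rm col}+|\mu|\big),\qquad 
V(N)=\frac{(1+\|w\|_{\rm row})(1+\|w\|_{\rm col})}{1+\|w\|_0}\,T(N),$$
$$F(a)=\min\{I(N)+\ln V(N): N\text{ feasible with row sums }a\}.$$
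Since $\|w\|\le\sqrt n$ and $\|g\|\le\sqrt n\Lambda$, we have $|\ln V|\le2\Lambda$. Thus $|F-G|\le2\Lambda$, and any table attaining $F(a)$ is near-optimal.

We will compare both informed and universal codes with $F$. This avoids any need for smoothness of the rate-distortion function.

## 4. A lower bound for every informed code

**Lemma 5.** If $N$ is near-optimal, there is $\lambda_N$ with $|\lambda_N|\le C\Lambda$ and $\|g+\lambda_Nw\|_{\rm row}\le C\Lambda$.

*Proof.* Minimize $\|g+\lambda w-u\|^2+\lambda^2$ over real $\lambda$ and row functions $u$. Call the minimum $\zeta^2$, and let $f=g+\lambda w-u$ at the minimizer. We must show $\zeta\le C\Lambda$, so assume $\zeta>0$.

Put $Z_{jk}=-M_{jk}f_{jk}/(2\zeta)$. By the normal equations, $Z$ has zero row sums and
$$\|Z\|_*\le\tfrac12,\qquad\langle Z,w\rangle=\lambda/(2\zeta)\le\tfrac12,\qquad\langle Z,g\rangle=-\zeta/2.$$
All entries of $N+Z$ on $E$ are at least $1/2$. By (2), $I(N+Z)\le I(N)-\zeta/2+1/4$.

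If $w=0$, the distortion of $N+Z$ is at most $n\rho_E<nd$. Otherwise it exceeds that of $N$ by at most $\delta/2$. When $\delta>\rho_E$, the slack absorbs this increase. When $\delta=\rho_E$, cancel it by moving mass $1/2$ from an entry attaining $\rho_E$ to a zero of $\rho$ in the same row.

Now round all entries down, and put each row's deficit on a zero of $\rho$. The result is a feasible table with row sums $a$. These corrections change each entry by $O(1)$, and hence change $I$ by $O(\Lambda)$. So $G(a)\le I(N)-\zeta/2+C\Lambda$, and near-optimality gives $\zeta\le C\Lambda$. ∎

The next lemma is the central estimate. Fix an instance. Let $\mathcal S(b,l)$ be the set of near-optimal tables with column sums $b$ for which $D(a\|np)$ and $|I(N)-l|$ are both at most $(JK+3)\Lambda$.

**Lemma 6.** For all $b$ and $l$, $\ \sum_{N\in\mathcal S(b,l)}\omega(N)V(N)\lesssim1$.

*Proof.* It suffices to treat the tables in $\mathcal S(b,l)$ with one fixed frame $(M,w)$.

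*Step 1: these tables lie in few small cells.* Take two of them, $N$ and $N'$, and put $Z=N'-N$. Squared Hellinger distance is at most divergence, so $\sum_j(\sqrt{a_j'}-\sqrt{a_j})^2\le C\Lambda$. Also $a'_j\asymp a_j$. By Cauchy–Schwarz, every row function $u$ satisfies
$$|\langle Z,u\rangle|\le C\sqrt\Lambda\,\|u\|.\tag{6}$$

Put $\varphi=\ln(N'/N)$ entrywise. By the mean value theorem, $Z_{jk}=\bar N_{jk}\varphi_{jk}$ with $M\le\bar N\le2M$. Use the inner product $(f,f')=\sum\bar N_{jk}f_{jk}f'_{jk}$, so that $\langle Z,f\rangle=(\varphi,f)$. Let $f^\perp$ be the component of $f$ orthogonal to the row functions.

By (6), $\|\varphi-\varphi^\perp\|\le C\sqrt\Lambda$. Since $N$ and $N'$ have equal column sums, $\varphi^\perp=(g^{N'}-g^N)^\perp$. Lemma 5 therefore gives
$$\varphi=(\lambda_N-\lambda_{N'})w^\perp+\psi,\qquad\|\psi\|\le C\Lambda.$$
Write $\xi_N=\lambda_N\|w\|_{\rm row}$. It follows that
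$$\|Z\|_*\le C(|\xi_N-\xi_{N'}|+\Lambda).\tag{7}$$
Let $\bar w$ be the constant nearest to $w$. By (5),
$$1\ge|(\varphi,w-\bar w)|\ge|\xi_N-\xi_{N'}|\,\|w\|_{\rm row}-C\Lambda\|w\|_0.$$
Lemma 5 also gives $|\xi_N-\xi_{N'}|\le C\Lambda\|w\|_0$. Adding the two bounds shows that all the $\xi_N$ lie in an interval of length $C\Lambda(1+\|w\|_0)/(1+\|w\|_{\rm row})$.

Cut this interval into pieces of length $\Lambda$. The tables split into at most
$$C\,\frac{1+\|w\|_0}{1+\|w\|_{\rm row}}\tag{8}$$
cells. By (7), each cell has $\|\cdot\|_*$-diameter at most $C\Lambda$.

*Step 2: the weight of one cell.* Let $N^0$ maximize $T$ in the cell, and put $g^0=g^{N^0}$. Let $\mathcal H$ be the space of real matrices on $E$ with zero column sums, with the Euclidean norm $\|\cdot\|_*$. For $N$ in the cell, $Z=N-N^0$ lies in $\mathcal H$. By (2), (5) and $|I(N)-I(N^0)|\le C\Lambda$, it lies in the ellipsoid
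$$\|Z\|_*^2+\langle Z,w\rangle^2+\langle Z,g^0\rangle^2\le C\Lambda^4.\tag{9}$$

Choose an entry $(j_k,k)\in E$ in each nonzero column. The matrices $\mathbf 1_{jk}-\mathbf 1_{j_kk}$, for the other $(j,k)\in E$, form a basis of the integer points of $\mathcal H$. Their Gram determinant is
$$\prod_k\Big(\sum_jM_{jk}\Big)\Big/\prod_E M_{jk}.$$
So the covolume of this lattice is $\asymp\omega(N)$. Points of its fundamental parallelepiped have bounded entries, so adding one to $Z$ preserves (9) with a larger $C$. Hence the sum of $\omega$ over the cell is at most $C$ times the volume of such an ellipsoid.

Let $\alpha,\beta\in\mathcal H$ represent the functionals $\langle\cdot,w\rangle$ and $\langle\cdot,g^0\rangle$. In orthonormal coordinates, the quadratic form in (9) has determinant
$$(1+|\alpha|^2)(1+|\beta|^2)-(\alpha\cdot\beta)^2=(1+|\alpha|^2)\Big(1+\min_\mu\big(|\beta-\mu\alpha|^2+\mu^2\big)\Big).$$
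The norm of $\langle\cdot,f\rangle$ on $\mathcal H$ is $\|f\|_{\rm col}$. Consequently
$$\sum_{N\in\text{cell}}\omega(N)\lesssim\frac1{(1+\|w\|_{\rm col})\,T(N^0)}.$$
This also holds if $\mathcal H=\{0\}$, since then the cell is one table and the denominator is $1$. Multiplying by the largest value $V(N^0)$ of $V$ on the cell, and then by (8), proves the lemma. ∎

**Proposition 7.** For every instance, $L_n^*(\theta)\ge\mathbb EF(a)-C\ln\Lambda$, where $a$ is the composition of $X$.

*Proof.* Take an optimal code, with output $Y$ and table $N=N(X,Y)$. By (4), the event
$$\mathcal A=\{I(N)+D(a\|np)\le\ell(Y)+(JK+1)\Lambda\}$$
has probability at least $1-1/n$.

Suppose $\mathcal A$ holds and $\ell(Y)\le F(a)$. Then $\ell(Y)\le G(a)+2\Lambda\le I(N)+2\Lambda$, and so $N\in\mathcal S(b(Y),\ell(Y))$. Since $e^{F(a)}\le e^{I(N)}V(N)$, (3) and Lemma 6 give
$$\mathbb E\big[e^{F(a)-\ell(Y)};\mathcal A\big]\le1+C\sum_ye^{-\ell(y)}\sum_{N\in\mathcal S(b(y),\ell(y))}\omega(N)V(N)\lesssim1.$$
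By Jensen's inequality, $\mathbb E[F(a)-\ell(Y);\mathcal A]\le C\ln\Lambda$. The complement of $\mathcal A$ contributes at most $C$, because $F\le Cn$. ∎

## 5. Universal codes

A *move* for a table $N$ is an integer matrix $Z$ on $E$ with zero row sums such that, for some numbers $c_k\in[-\frac14,\frac14]$,
$$|\langle Z,g^N\rangle|\le1,\qquad|Z_{jk}|\le N_{jk}/2,\qquad|Z_{jk}-c_kN_{jk}|\le2\sqrt{N_{jk}}.$$
The move is *small* if all $c_k$ can be taken to be zero.

The negative of a move is a move. So, whatever $\rho$ is, at least half of any symmetric set of moves do not increase the distortion. This observation replaces the usual local limit estimates for distortion balls.

**Lemma 8.** Every move satisfies $\|g^{N+Z}-g^N\|\le C$ and $|I(N+Z)-I(N)|\le C$. Moreover:

1. The set $\mathcal Z$ of small moves satisfies $h(N)|\mathcal Z|\ge\dfrac{c\prod\sqrt{b_k}}{\sqrt n\,(1+\|g\|_{\rm row})}$.
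2. The set $\mathcal Z$ of all moves satisfies $h(N)|\mathcal Z|\ge\dfrac{c\prod b_k}{n^{(\kappa+1)/2}(1+\|g\|_{\rm row})}$.
3. If $N$ is near-optimal, the set $\mathcal Z$ of small moves with $|\langle Z,w\rangle|\le1$ satisfies $h(N)|\mathcal Z|\ge\dfrac{c\prod\sqrt{b_k}}{\sqrt n\,\Lambda\,(1+\|w\|_{\rm row})}$.

*Proof.* Let $N'=N+Z$ and $g'=g^{N'}$. Both $N'_{jk}/N_{jk}$ and $b'_k/b_k$ lie in $[\frac12,\frac32]$ and equal $1+c_k+O(N_{jk}^{-1/2})$. Thus $g'_{jk}-g_{jk}=O(N_{jk}^{-1/2})$, which proves the first claim. The second follows from the $\chi^2$ bound:
$$0\le I(N')-I(N)-\langle Z,g\rangle=\sum_kb'_k\,D\Big(\frac{N'_{\cdot k}}{b'_k}\Big\|\frac{N_{\cdot k}}{b_k}\Big)\le C\sum_EN_{jk}\big(e^{g'_{jk}-g_{jk}}-1\big)^2\le C.$$

For each count, we sort a set of integer matrices into bins so that differences within a bin are moves of the required kind. There are then at least as many such moves as matrices in the largest bin.

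For part 1, take all integer matrices with $0\le Z_{jk}\le\sqrt{N_{jk}}/4$. There are at least $c\prod\sqrt{N_{jk}}$ of them. Sort them by row sums and by $\lfloor\langle Z,g\rangle\rfloor$. The row sums take at most $C\prod\sqrt{a_j}$ values. A difference $Z$ with zero row sums has
$$|\langle Z,g\rangle|\le\|Z\|_*\|g\|_{\rm row}\le C\|g\|_{\rm row}.$$
So there are at most $C(1+\|g\|_{\rm row})\prod\sqrt{a_j}$ bins, which proves part 1.

For part 3, also sort by $\lfloor\langle Z,w\rangle\rfloor$. Given the row sums, this takes at most $C(1+\|w\|_{\rm row})$ values. Given both, $\lfloor\langle Z,g\rangle\rfloor$ takes at most $C\Lambda$ values, by Lemma 5.

If $\kappa=K$, part 2 follows from part 1 and $\prod\sqrt{b_k}\le n^{K/2}$. Suppose $\kappa=J+1$. In each nonzero column choose a largest entry $(j_k,k)$. Let $Z_{j_kk}$ be any integer in $[0,N_{j_kk}/4]$, and put $c_k=Z_{j_kk}/N_{j_kk}$. At the other entries, let $Z_{jk}-\lfloor c_kN_{jk}\rfloor$ be any integer in $[0,\sqrt{N_{jk}}/4]$.

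This gives at least $c\prod\sqrt{N_{jk}}\prod\sqrt{b_k}$ matrices, and their differences have $\|\cdot\|_*$-norm at most $\sqrt n$. Sorting as in part 1 uses at most $C\sqrt n(1+\|g\|_{\rm row})\prod a_j$ bins. Now use $\prod\sqrt{a_j}\le n^{J/2}$. ∎

The *label* of a table is the pair $(b,\lceil I(N)\rceil)$. Write $\bar\ell_{\rho,d}(a)$ for the average of $\ell_{\rho,d}(x)$ over words $x$ of composition $a$. Then $L_n=\mathbb E\,\bar\ell_{\rho,d}(a)$.

**Lemma 9.** Let $\Omega$ be a finite nonempty set of pairs $(b,m)$, with $b$ a composition and $m$ an integer. There is a code with $\ell\le n\ln K+\ln2$ and the following property. Let $(\rho,d)$ be arbitrary, let $N$ be feasible, and let $\mathcal Z=-\mathcal Z$ be a nonempty set of moves for $N$. If every table in $N+\mathcal Z$ has its label in $\Omega$, then
$$\bar\ell_{\rho,d}(a)\le I(N)+\ln\frac{|\Omega|}{h(N)|\mathcal Z|}+C\ln\Lambda.$$

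*Proof.* The integer $i(N,\mathcal Z)=\lceil-\ln(h(N)|\mathcal Z|)\rceil$ always lies in $[-C\Lambda,C\Lambda]$. For each integer $i$ in this range, each $(b,m)\in\Omega$ and each $y$ of composition $b$, select the triple $(y,m,i)$ independently with probability
$$\min\Big\{1,\ C_1\Lambda e^{m+i}\Big/\binom nb\Big\}.$$
The expected sum of $e^{-m-i}$ over selected triples is at most $CC_1\Lambda^2|\Omega|$.

Fix $\rho,d,N,\mathcal Z$. Call a word $x$ of composition $a$ *missed* if no selected triple has $y$ admissible for $x$, $i=i(N,\mathcal Z)$ and $m\le\lceil I(N)\rceil+C$. At least half of the tables $N+Z$ are feasible, and $h(N+Z)\asymp h(N)$. By the first Stirling estimate and Lemma 8, the untruncated selection probabilities of the relevant triples sum to at least $cC_1\Lambda$. So $x$ is missed with probability at most $n^{-cC_1}$.

The set of missed words depends on $\rho,d,N,\mathcal Z$ only through $a$, $i$, $\lceil I(N)\rceil$ and the set of feasible tables. That set is cut out by a halfspace, so it has at most $n^C$ possibilities [1, Proposition 1]. Take $C_1$ large. By Markov's inequality and a union bound, some selection has every missed fraction at most $1/n$ and has $\sum e^{-m-i}\le S:=C\Lambda^2|\Omega|$. Define
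$$e^{-\ell(y)}=\frac{K^{-n}}2+\frac1{2S}\sum_{(m,i):\ (y,m,i)\text{ selected}}e^{-m-i}.$$
Words that are not missed satisfy the stated bound. Missed words add $O(1)$ to the average. ∎

**Proposition 10.**

(a) There is one code such that, for all $(\rho,d)$ and all feasible $N$,
$$\bar\ell_{\rho,d}(a)\le I(N)+\ln\big[(1+\|g\|_{\rm row})(1+\|g\|_{\rm col})\big]+\tfrac\kappa2\Lambda+C\ln\Lambda.$$

(b) For each $(\rho,d)$ there is a code such that, for all near-optimal $N$,
$$\bar\ell_{\rho,d}(a)\le I(N)+\ln V(N)+\tfrac K2\Lambda+C\ln\Lambda.$$

*Proof.* For (b), classify near-optimal tables by their frame and by the power of two $t$ with $t\le T(N)<2t$. Use the moves in part 3 of Lemma 8. For (a), classify all tables in the same way with $w$ replaced by $0$, so that $T=1+\|g\|_{\rm col}$, and use all moves.

There are at most $\Lambda^C$ classes. Averaging the functions $e^{-\ell}$ over the classes costs $C\ln\Lambda$, so it suffices to treat one class. Let $\mathcal T$ be the set of tables reached from this class by the permitted moves. We apply Lemma 9 to the set $\Omega$ of their labels.

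*Few values of $I$ occur for each $b$.* Each $N'\in\mathcal T$ satisfies $M/2\le N'\le3M$. By Lemma 8, $g^{N'}=\mu w+v+f$, where $v$ is a column function and $|\mu|+\|f\|\le Ct$. Any $N',N''\in\mathcal T$ satisfy
$$\|N''-N'\|_*\le3\sqrt n,\qquad|\langle N''-N',w\rangle|\le3.$$
If they have the same column sums, (2) gives
$$I(N'')-I(N')\ge\langle N''-N',\mu w+f\rangle\ge-C\sqrt n\,t.$$
The same holds with $N'$ and $N''$ exchanged. Hence $|\Omega|\le C\sqrt n\,t\,\nu$, where $\nu$ is the number of column-sum vectors in $\mathcal T$.

Put $B_k=\sum_jM_{jk}$, choose $k_0$ maximizing $B_k$, and let $B'=\prod_{k\ne k_0}B_k$. Throughout $\mathcal T$ we have $b_k\asymp B_k$, and $B_{k_0}\asymp n$. The coordinates $b_k$ with $k\ne k_0$ determine $b$, so $\nu\le CB'$.

*Part (a).* Part 2 of Lemma 8 now gives
$$\frac{|\Omega|}{h(N)|\mathcal Z|}\le Cn^{\kappa/2}\,t\,(1+\|g\|_{\rm row}),$$
as required.

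*Part (b).* By part 3 of Lemma 8, it suffices to show
$$\nu\le C\sqrt{B'}\,n^{(K-1)/2}\,\frac{1+\|w\|_{\rm col}}{1+\|w\|_0}.$$
If $\|w\|_0\le2(1+\|w\|_{\rm col})$, this follows from $\nu\le CB'$.

Otherwise let $v$ be the column function nearest to $w$. Then $0\le v_k\le1$ and $\|v\|_0\ge\|w\|_0/2$. So some $k\ne k_0$ has $\sqrt{B_k}\,|v_k-v_{k_0}|\ge c\|w\|_0$. On $\mathcal T$, the number $\langle b,v\rangle$ varies by at most $3+3\sqrt n\|w\|_{\rm col}$. Once the coordinates other than $k,k_0$ are fixed, $b_k$ therefore takes at most
$$\frac{C\sqrt n(1+\|w\|_{\rm col})}{|v_k-v_{k_0}|}\le C\sqrt{nB_k}\,\frac{1+\|w\|_{\rm col}}{\|w\|_0}$$
values. Each of the other nonzero coordinates $k'$ takes at most $C\sqrt{nB_{k'}}$ values. Multiplying proves the bound. ∎

**Upper bounds in Theorem 1.** For each $a$, apply Proposition 10 to a table attaining $F(a)$. Part (b) and Proposition 7 give $\Pi_n(\rho,d)\le\frac K2\Lambda+C\ln\Lambda$. Together with (1), this is the upper bound in Theorem 1(b).

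For a near-optimal table, Lemma 5 and the definition of $T$ give
$$1+\|g\|_{\rm row}\le C\Lambda(1+\|w\|_{\rm row}),\qquad1+\|g\|_{\rm col}\le(1+\|w\|_{\rm col})\,T(N).$$
Since $\|w\|_0\le\sqrt n$, the product of the left sides is $\lesssim\sqrt n\,V(N)$. Part (a) and Proposition 7 give $\Pi_n\le\frac{\kappa+1}2\Lambda+C\ln\Lambda$. This is the upper bound in Theorem 1(a). ∎

## 6. Regular instances and Theorem 2

### Structure

By the Kuhn–Tucker conditions [16, §10.7], a regular instance has a positive optimal joint law $s_{jk}=Q_kW_k(j)$. It has first marginal $p$, satisfies $\langle s,\rho\rangle=d$, and obeys
$$\imath_{jk}:=\ln\frac{W_k(j)}{p_j}=\jmath(j)-\lambda(\rho_{jk}-d)\tag{10}$$
for some $\lambda>0$. The function $\jmath$ is the $d$-tilted information [15]. Put $d_k=\sum_jW_k(j)\rho_{jk}$.

For any positive $s$ with these properties and any $N\ge0$ of total $n$, direct substitution gives
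$$I(N)+D(a\|np)=\langle a,\jmath\rangle+\Delta(N),\qquad\Delta(N)=\lambda\operatorname{sl}(N)+\sum_kD(N_{\cdot k}\|b_kW_k).\tag{11}$$
Taking $a=np$ shows that $R=\langle p,\jmath\rangle$. It also shows that the optimal joint laws are exactly the $Q'_kW_k(j)$ with $\sum_kQ'_k(W_k,d_k)=(p,d)$. Moreover $R>0$, since otherwise (10) makes $\rho$ constant along rows, hence zero. We obtain the following criterion.

> An instance is regular if and only if such a positive $s$ exists and the vectors $(W_k,d_k)$ are linearly independent.

Regularity is an open condition, and $Q,\lambda,R$ depend analytically on a regular instance. To see this, note that the conditions on $s$ say that $(Q,\lambda)$ is a critical point, on $\sum_k Q_k=1$, of
$$\psi(Q,\lambda)=-\lambda d-\sum_jp_j\ln\sum_kQ_ke^{-\lambda\rho_{jk}}.$$
The critical value is $R$. Here $\psi_{QQ}$ is positive semidefinite and $\psi_{\lambda\lambda}<0$. A null vector $(v,\mu)$ of the Hessian satisfies $v^\top\psi_{QQ}v-\mu^2\psi_{\lambda\lambda}=0$. This forces $\mu=0$ and $\sum v_kW_k=0$. The remaining equation $\psi_{\lambda Q}v=0$ then reads $\sum v_kd_k=0$, so $v=0$. The implicit function theorem applies. It also shows that the gradient of $R$ along the simplex of sources is $\jmath$.

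From now on, constants may depend on a compact set $\Theta_0$ of regular instances.

If $N$ is feasible and $\Delta(N)+D(a\|np)\le z\le n$, then
$$N=ns+O(\sqrt{nz}).\tag{12}$$
Indeed, Pinsker's inequality gives $N_{\cdot k}=b_kW_k+O(\sqrt{nz})$ and $a=np+O(\sqrt{nz})$, while $\operatorname{sl}(N)\le z/\lambda$. So $\sum_kb_k(W_k,d_k)=n(p,d)+O(\sqrt{nz})$. Linear independence gives $b=nQ+O(\sqrt{nz})$.

Call $a$ *typical* if $D(a\|np)\le(J+1)\Lambda$. Atypical compositions have total probability at most $1/n$. Also $\mathbb ED(a\|np)\le J-1$, by the $\chi^2$ bound.

For typical $a$, take $n$ times the optimal joint law for the source $a/n$, and round it as in Lemma 5. All entries have order $n$, so rounding changes $I$ by $O(1)$. Taylor's theorem for $R$ and Pinsker's inequality give
$$G(a)\le\langle a,\jmath\rangle+C\big(1+D(a\|np)\big).\tag{13}$$
By (11)–(13), a near-optimal table with typical row sums has slack $O(\Lambda)$ and equals $ns+O(\sqrt{n\Lambda})$.

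### Proof of Theorem 2(a)

By the constant rank theorem, $\Psi(\Theta_0)$ is covered by $O(n^{r/2})$ balls of radius $n^{-1/2}$. Let $\Omega$ consist of the pairs $(b,m)$ within distance $\sqrt n\Lambda$ of $n\Psi(\Theta_0)$. These pairs have $K$ free coordinates, so $|\Omega|\lesssim n^{(r+K)/2}$.

For typical $a$, let $N$ attain $G(a)$ and let $\mathcal Z$ be its set of small moves. All labels in $N+\mathcal Z$ lie in $\Omega$. Part 1 of Lemma 8 gives $h(N)|\mathcal Z|\ge cn^{K/2-1}/\Lambda$. The code of Lemma 9 therefore satisfies
$$\bar\ell_{\rho,d}(a)\le G(a)+(1+r/2)\Lambda+C\ln\Lambda.$$
Average using (13). Atypical compositions contribute $O(1)$. ∎

The covering estimate holds with $r=K$ for every compact set of regular instances. So the bound with $r=K$ needs no rank hypothesis. In particular, $L_n^*\le nR+C\Lambda$ on $\Theta_0$.

### Proof of Theorem 2(b)

We adapt Rissanen's Kraft-mass argument [11], using the length of a codeword as an additional statistic. Put $\eta=\Lambda^2$ if $\jmath$ is constant, and $\eta=\sqrt n\Lambda$ otherwise. For a large constant $C_2$, define
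$$\mathcal G_\theta=\{y:\ |b(y)-nQ|\le C_2\sqrt n\Lambda,\ \ |\ell(y)-nR|\le C_2\eta\},\qquad\beta_\theta=\sum_{y\in\mathcal G_\theta}e^{-\ell(y)}.$$

**Lemma 11.** For every code and every $\theta\in\Theta_0$,
$$L_n(\ell,\theta)-L_n^*(\theta)\ge-\ln(\beta_\theta+n^{-K})-C.$$
For a random code, the same holds with $\beta_\theta$ replaced by its mean.

*Proof.* We may assume the left side is at most $K\Lambda$. Then $\mathbb E\ell(Y)\le nR+C\Lambda$. With $N=N(X,Y)$, put
$$\Xi=\ell(Y)-\langle a,\jmath\rangle-\Delta(N)+JK\Lambda.$$
By (4) and (11), $\mathbb Ee^{-\Xi}\le1$, so $\mathbb E\Xi^-\le1$. Also $\mathbb E[\Xi+\Delta]\le C\Lambda$. Thus the nonnegative variable $|\Xi|+\Delta+D(a\|np)$ has mean at most $C\Lambda$. With probability at least $1-C/\Lambda$, it is at most $\Lambda^2$.

On this event, (12) gives $b(Y)=nQ+O(\sqrt n\Lambda)$, and $\ell(Y)=\langle a,\jmath\rangle+O(\Lambda^2)$. The difference $\langle a,\jmath\rangle-nR$ is $O(\sqrt n\Lambda)$, and it is zero if $\jmath$ is constant. Hence $Y\in\mathcal G_\theta$.

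Let $\beta'=\min(1,\beta_\theta+n^{-K})$. Define another code by
$$e^{-\ell'}=\tfrac12e^{-\ell}\big(1+\mathbf 1_{\mathcal G_\theta}/\beta'\big).$$
It shows that $L_n^*\le L_n+\ln2-(1-C/\Lambda)\ln(1/\beta')$. Since $\ln(1/\beta')\le K\Lambda$, the claim follows. For random codes, apply Jensen's inequality. ∎

For each $y$, the constant rank theorem shows that $\{\theta\in\Theta_0:y\in\mathcal G_\theta\}$ has measure $\lesssim n^{-r/2}$. By Kraft's inequality, $\int_{\Theta_0}\beta_\theta\,d\theta\lesssim n^{-r/2}$. By Markov's inequality, $\beta_\theta\lesssim n^{-r/2}$ outside a set of measure $1/\Lambda$. Since $r\le K$, Lemma 11 proves Theorem 2(b). ∎

### The informed benchmark

Corollary 3 uses the following consequence of Fan's theorem [5]. At a regular instance of positive dispersion,
$$L_n^*\ge nR+\Lambda-O(\ln\Lambda).\tag{14}$$
For completeness, we derive it from Proposition 7.

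The matrix $\rho$ is not a row function plus a column function, since (10) would then make $s$ a product. As $\jmath$ is not constant, it follows that $\imath$ is not a column function plus a multiple of $\rho$.

For near-optimal $N$ with typical row sums, we have $M_{jk}\asymp n$, $g\to\imath$, and $w=\rho/\delta$ with $\delta=O(\Lambda)$. Thus all three seminorms of $w$ have order $\sqrt n/\delta$, and $T\ge c\sqrt n$. Hence $V\ge cn/\Lambda$, and (11) gives
$$F(a)\ge\langle a,\jmath\rangle-D(a\|np)+\Lambda-C\ln\Lambda.$$
Averaging proves (14).

## 7. Extremal families

A lower bound for smaller alphabets also holds for larger ones. Give the extra source letters probability zero, and let the extra reproduction letters duplicate an existing column of $\rho$. Merging duplicate letters leaves $L_n^*$ unchanged and does not increase the length of a universal code.

### Lower bound in Theorem 1(a)

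Fix $d>0$. Use $\kappa$ reproduction letters and $m=\max(2,\kappa-1)\le J$ source letters. For a positive distribution $Q$ on $[\kappa]$ and a small $\varepsilon>0$, put
$$p_j\propto1/Q_j\quad(j\le m),\qquad s_{jk}=p_jQ_k+\varepsilon\,(m\mathbf 1_{j=k}-1)\,\mathbf 1_{k\le m}.$$
This is a positive joint law with marginals $p$ and $Q$. Let $R>0$ be its mutual information, and let $\imath_{jk}=\ln(s_{jk}/p_jQ_k)$.

Row $j$ of $\imath$ is maximal at $k=j$. The maximum $\imath^*$ is the same in every row, because $p_jQ_j$ is constant. Set
$$\lambda=(\imath^*-R)/d,\qquad\rho_{jk}=(\imath^*-\imath_{jk})/\lambda.$$
Then $\rho\ge0$ has a zero in each row, $\langle s,\rho\rangle=d$, and (10) holds with $\jmath\equiv R$.

To check regularity, suppose $\sum v_k(W_k,d_k)=0$. The equation $\sum v_kW_k=0$ gives $\sum v_k=0$, and then $v_k=\gamma Q_k$ for all $k\le m$ and some $\gamma$. Since $\lambda d_k=\imath^*-D(W_k\|p)$, the last equation reads $\gamma R=0$. Hence $v=0$, and the instance is regular.

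For fixed $Q$, the function $R$ is convex in $\varepsilon$, vanishes at $0$ and is positive for $\varepsilon>0$. So $\partial R/\partial\varepsilon>0$. Choose a small closed ball $\Theta_0$ on which $(Q,\varepsilon)\mapsto(Q,R)$ is a diffeomorphism. On this ball, $\rho/d$ is bounded in terms of $J,K$.

Every instance in the family has constant $\jmath$. So a given word $y$ belongs to $\mathcal G_\theta$ only for a set of parameters of measure $\lesssim n^{-(\kappa-1)/2}\cdot n^{-1}$. By Kraft's inequality, every code has some $\theta\in\Theta_0$ with $\beta_\theta\lesssim n^{-(\kappa+1)/2}$. Lemma 11 gives
$$\Pi_n\ge\tfrac{\kappa+1}2\Lambda-C\ln\Lambda.\qquad∎$$

### Lower bound in Theorem 1(b)

Fix a small $d>0$.

If $J\le K$, use Hamming distortion on $J$ letters. Put $W_k(k)=1-d$ and $W_k(j)=d/(J-1)$ for $j\ne k$. For every positive $Q$, the source $p=\sum Q_kW_k$ meets the regularity criterion and has output law $Q$. So $r=J-1$.

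If $J>K$, use Hamming distortion on $K$ letters, together with a source letter $0$ for which $\rho_{0k}=0$ for all $k$. For small $\alpha>0$, put
$$W_k(0)=\alpha,\qquad W_k(k)=1-\alpha-d,\qquad W_k(j)=d/(K-1)\quad(j\ne0,k).$$
Again $p=\sum Q_kW_k$ is regular with output law $Q$. At fixed $Q$,
$$\frac{\partial R}{\partial\alpha}=\sum_{k=1}^KQ_k\ln\frac{p_k}{1-\alpha-d}<0.$$
So $r=K$.

In both cases $(\rho,d)$ is fixed and $r=\min(J-1,K)$. Theorem 2(b) gives the lower bound. This completes the proof of Theorem 1. ∎

### Proof of Corollary 3

Codes for countably many compact parameter sets can be combined by averaging $e^{-\ell}$ with weights $2^{-i}$. This costs $O(1)$ at each instance. In the other direction, the exceptional sets in Theorem 2(b) have measure tending to zero, so almost every parameter avoids infinitely many of them. In view of Theorem 2 and (14), it remains to determine ranks and check dispersion.

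**(a)** The map $p\mapsto(Q,R)$ is analytic on the open set of regular sources. Its rank is therefore locally constant outside a relatively closed null set.

Clearly $r\le K$. Conversely, every positive distribution $Q'$ with $\sum Q'_kd_k=d$ is the output law of the regular source $p'=\sum Q'_kW_k$. So $r\ge K-2$.

Hamming distortion has $r=K-1$, with positive dispersion unless $p$ is uniform. The example with the extra letter $0$ has $r=K$, with positive dispersion because $\jmath(0)=-\lambda d<0<R$.

For $J=K-1\ge2$, fix $(\rho,d)$ from any member of the family used for Theorem 1(a). Then $r\le J-1=K-2$. The sources $p'$ above fill a neighbourhood of $p$. They have $\jmath'(j)=R+\ln(p_j/p'_j)$, which is not constant when $p'\ne p$.

**(b)** Achievability is the bound with $r=K$ noted after the proof of Theorem 2(a).

For the converse, fix the position $k(j)$ of the unique zero in each row. The map $(p,\rho)\mapsto s$ is a diffeomorphism from the regular pairs onto an open set of positive joint laws. Its inverse takes $p$ to be the first marginal and $\rho_{jk}\propto\imath_{jk(j)}-\imath_{jk}$, scaled so that $\langle s,\rho\rangle=d$.

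The map $s\mapsto Q$ has rank $K-1$. Moving $s$ towards the product of its marginals fixes $Q$ and, by convexity, decreases $R$ at a nonzero rate. Hence $r=K$. Zero dispersion requires $\imath_{1k(1)}=\imath_{2k(2)}$. This is a nontrivial analytic equation in $s$, so it holds only on a null set. ∎

Two questions remain open. The first is whether the $O(\ln\ln n)$ terms can be reduced to $O(1)$. The second is the value of $\Pi_n(\rho,d)$ for each individual pair $(\rho,d)$; Theorem 1(b) determines only its supremum.

## References

1. A. Mahmood and A. B. Wagner, *Lossy compression with universal distortion*, arXiv:2110.07022.
2. A. Mahmood and A. B. Wagner, *Minimax rate-distortion*, arXiv:2202.04481.
3. Z. Zhang, E.-h. Yang and V. K. Wei, *The redundancy of source coding with a fidelity criterion, Part I: Known statistics*, IEEE Trans. Inf. Theory 43 (1997).
4. S. M. Sriramu and A. B. Wagner, *Exact redundancy for symmetric rate-distortion*, arXiv:2601.11927.
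5. Y. Fan, *Exact redundancy under average and almost-sure distortion constraints*, arXiv:2611.19729.
6. B. Yu and T. P. Speed, *A rate of convergence result for a universal D-semifaithful code*, IEEE Trans. Inf. Theory 39 (1993).
7. D. Ishii and H. Yamamoto, *The redundancy of universal coding with a fidelity criterion*, IEICE Trans. Fundamentals E80-A (1997), 2225–2231.
8. E.-h. Yang and Z. Zhang, *The redundancy of source coding with a fidelity criterion, Part III*, unpublished; results quoted from [1, 2].
9. N. Merhav, *D-semifaithful codes that are universal over both memoryless sources and distortion measures*, IEEE Trans. Inf. Theory 69 (2023), 4746–4757.
10. J. F. Silva and P. Piantanida, *On universal D-semifaithful coding for memoryless sources with infinite alphabets*, arXiv:2107.05082.
11. J. Rissanen, *Universal coding, information, prediction, and estimation*, IEEE Trans. Inf. Theory 30 (1984).
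12. Yu. M. Shtarkov, *Universal sequential coding of single messages*, Probl. Inf. Transm. 23 (1987), 175–186.
13. E. Halperin and R. M. Karp, *The minimum-entropy set cover problem*, Theoret. Comput. Sci. 348 (2005).
14. J. Cardinal, S. Fiorini and G. Joret, *Tight results on minimum entropy set cover*, Algorithmica 51 (2008).
15. V. Kostina and S. Verdú, *Fixed-length lossy compression in the finite blocklength regime*, IEEE Trans. Inf. Theory 58 (2012).
16. T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed., Wiley, 2006.
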